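\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde}
\newcommand{\X}{X_{\lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Planes with tori as limit sets]{A short construction of finite-energy planes with tori as limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siefring proved that every cooriented contact manifold carries a contact form and a compatible complex structure admitting finite-energy pseudoholomorphic planes and cylinders whose ends accumulate on whole tori of periodic Reeb orbits. We give a short proof of this theorem. A single explicit contact form near a transverse knot, together with the standard complex structure, yields embedded planes and cylinders at the same time and in all dimensions. The ends are forced to wind around their limit tori by an exact solution of a scalar ordinary differential equation.
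\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Hofer \cite{hofer} discovered that a nonconstant finite-energy plane in the symplectization of a closed contact manifold detects a periodic Reeb orbit: the images of a suitable sequence of large circles converge to one. For nondegenerate or Morse--Bott contact forms the orbit does not depend on the sequence \cite{hwz1,hwz4,bourgeois}. Hofer, Wysocki and Zehnder expected this uniqueness to fail in general, and Siefring \cite{siefring} confirmed that it does. Our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{siefring}, in the following form.

\begin{theorem}\label{t:main}
Let $(M,\xi)$ be a cooriented contact manifold of dimension $2n+1\ge3$. There are a contact form $\lambda$ with kernel $\xi$ and a compatible complex structure $J$ on $\xi$ which admit embedded finite-energy planes and embedded finite-energy cylinders such that, at each end, the image of the limit set is an embedded $2$-torus.

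The curves can be placed over any given neighborhood of any given transverse knot. The projections of the planes fill an open subset of $M$, and so do those of the cylinders.
\end{theorem}

We keep the guiding idea of \cite{siefring}, which is to work near a transverse knot and let a circle action sweep out a curve from a spiraling gradient line. The link between gradient lines and pseudoholomorphic curves goes back to Floer \cite{floer} and, in contact manifolds, to Bourgeois \cite{bourgeois}. What we remove are the two technical parts of Siefring's proof.

The first is the passage from cylinders to planes. Siefring uses free circle actions. To obtain a plane he deletes a submanifold of codimension two, presents the complement as a prequantization space, builds an almost complex structure on the base, and checks that its lift extends over the deleted set \cite[Lemma 5.3]{siefring}. We work directly on $S^1\times\C^n$ with the scalar rotation of $\C^n$, fixed points included. All data are then smooth from the outset, and one construction gives both kinds of curves. Rotation about an axis has been used to produce planes for Morse--Bott forms, for instance in \cite{wendl,cdvk}.

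The second is the asymptotic analysis of a gradient flow \cite[Section 4]{siefring}. In our setting the relevant metric is conformal to the flat one, and we write down a function having a prescribed spiral as an exact gradient line. The other gradient lines cannot cross this one, so they spiral too. Gradient lines accumulating on a circle are classical \cite{curry,palis}, and the device of fitting the function to a chosen spiral occurs in the ``Mexican hat'' of Absil, Mahony and Andrews \cite{ama}; see also \cite[Section 2]{krt}. Our function is a variant of these examples and of Siefring's, arranged to be strictly increasing in the radial variable. Its gradient lines are therefore graphs, governed by one scalar equation.

Section \ref{s:background} contains the definitions and the standard facts we use. Section \ref{s:rotation} turns gradient lines into pseudoholomorphic cylinders, Section \ref{s:step} supplies the function, and Section \ref{s:proof} proves Theorem \ref{t:main}. No result of \cite{siefring} is used. Throughout, $S^1=\R/2\pi\Z$, and $\ip{\cdot}{\cdot}$ is the real Euclidean inner product on $\C^n$.

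\section{Finite-energy curves and transverse knots}\label{s:background}

Let $\lambda$ be a contact form on $M$ with kernel $\xi$. Its Reeb vector field $\X$ is determined by $\lambda(\X)=1$ and $d\lambda(\X,\cdot)=0$. A complex structure $J$ on $\xi$ is \emph{compatible} if $d\lambda(\cdot,J\cdot)$ is an inner product on $\xi$. This condition is unchanged when $\lambda$ is multiplied by a positive function. Extend $J$ to an $\R$-invariant almost complex structure $\tl J$ on $\R\times M$ by $\tl J\partial_a=\X$, where $a$ is the coordinate on $\R$.

A map $\tl u=(a,u)$ from a Riemann surface to $\R\times M$ is \emph{pseudoholomorphic} if $\tl u_t=\tl J\tl u_s$ in holomorphic coordinates $s+it$. Its \emph{energy} is
\[
E(\tl u)=\sup_{\varphi}\int\tl u^*d(\varphi(a)\lambda),
\]
where $\varphi$ ranges over the smooth nondecreasing functions $\R\to[0,1]$. The integrand is nonnegative. Our domains are the cylinder $\R\times S^1$, with ends $s\to\pm\infty$, and the plane $\C$, whose end is $s\to+\infty$ in the coordinates $\zeta=e^{s+it}$. The \emph{limit set} at an end consists of the periodic Reeb orbits obtained as $C^\infty$ limits of loops $u(s_k,\cdot)$ with $s_k$ tending to that end. Its \emph{image} is the union of these orbits in $M$.

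Our local model is $S^1\times\C^n$, with coordinates $\theta$ and $z=x+iy$, and with
\[
\rho=\tfrac12|z|^2,\qquad
\lambda_0=d\theta+\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j),\qquad \xi_0=\ker\lambda_0 .
\]
The projection $v\mapsto\hat v:=dz(v)$ identifies each fiber of $\xi_0$ with $\C^n$. Let $J_0$ correspond to multiplication by $i$. For $v,w\in\xi_0$ we then have
\begin{equation}\label{e:model}
d\rho(v)=\ip{z}{\hat v},\qquad d\theta(v)=-\ip{iz}{\hat v},\qquad d\lambda_0(v,J_0w)=2\ip{\hat v}{\hat w}.
\end{equation}
In particular $J_0$ is compatible.

The reduction to this model rests on two standard facts, just as in \cite{siefring}.
\begin{enumerate}
\item[(A)] Every transverse knot in $(M^{2n+1},\xi)$ has a neighborhood contactomorphic to a neighborhood of $S^1\times\{0\}$ in $(S^1\times\C^n,\xi_0)$, the knot corresponding to $S^1\times\{0\}$ \cite[Section 2.5]{geiges}. We may assume that coorientations match, since $(\theta,z)\mapsto(-\theta,\bar z)$ changes the sign of $\lambda_0$. Transverse knots always exist: take a small circle about the origin of the $(x_1,y_1)$-plane in a Darboux chart with contact form $dx_0+\sum(x_j\,dy_j-y_j\,dx_j)$.
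\item[(B)] Given a contact form for the cooriented structure $\xi$ and a compatible complex structure, both defined near a compact set $K\subset M$, there are such data on all of $M$ agreeing with them near $K$. Indeed, both are sections of fiber bundles with contractible fibers; for complex structures see \cite[Section 1.3]{hz}.
\end{enumerate}

\section{Rotations, gradient lines, and pseudoholomorphic cylinders}\label{s:rotation}

Let $\mu(\rho,\theta)$ be a bounded smooth function on $[0,\infty)\times S^1$ which is positive for $\rho>0$ and equals $\rho$ near $\rho=0$. We regard it also as a function on $S^1\times\C^n$. Then
\begin{equation}\label{e:lambda}
\lambda=\frac{\mu}{2\rho}\,\lambda_0
\end{equation}
is a smooth contact form on all of $S^1\times\C^n$, equal to $\frac12\lambda_0$ near $z=0$. The rotations $(\theta,z)\mapsto(\theta,e^{it}z)$ preserve $\lambda$ and $J_0$. Their generator $Y=(0,iz)$ satisfies $\lambda_0(Y)=2\rho$, so $\lambda(Y)=\mu$. Hence
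\begin{equation}\label{e:V-def}
Y=\mu\X+J_0V
\end{equation}
for a unique smooth section $V$ of $\xi_0$, and $V$ is rotation invariant.

\begin{lemma}\label{l:cylinders}
The vector field $V$ satisfies
\begin{equation}\label{e:V}
\hat V=\frac{\rho}{\mu}(\mu_\rho-i\mu_\theta)\,z,\qquad
d\rho(V)=\frac{2\rho^2}{\mu}\,\mu_\rho,\qquad
d\theta(V)=\frac{2\rho^2}{\mu}\,\mu_\theta .
\end{equation}
If $c(s)=(\theta(s),z(s))$, $s\in\R$, is a flow line of $V$ and $\dot a(s)=\mu(c(s))$, then
\begin{equation}\label{e:u}
\tl u(s,t)=\bigl(a(s),\,\theta(s),\,e^{it}z(s)\bigr)
\end{equation}
is a pseudoholomorphic cylinder for $(\lambda,J_0)$, and $E(\tl u)\le2\pi\sup\mu$.
\end{lemma}

\begin{proof}
Cartan's formula gives $0=\mathcal L_Y\lambda=d\mu+d\lambda(Y,\cdot)$. So for $v\in\xi_0$, by \eqref{e:model}--\eqref{e:V-def},
\[
\ip{\hat v}{(\mu_\rho-i\mu_\theta)z}=d\mu(v)=d\lambda(v,Y)=d\lambda(v,J_0V)=\frac{\mu}{\rho}\ip{\hat v}{\hat V}.
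\]
This is the first formula in \eqref{e:V}, and the other two follow from it by \eqref{e:model}.

Since $V$ and $\mu$ are rotation invariant, $\tl u_s=\mu\partial_a+V$. Therefore $\tl J\tl u_s=\mu\X+J_0V=Y=\tl u_t$. Finally, $u^*\lambda=\mu(c(s))\,dt$, so by Stokes' theorem
\[
\int_{[s_0,s_1]\times S^1}\tl u^*d(\varphi(a)\lambda)
=2\pi\Bigl[\varphi(a(s))\,\mu(c(s))\Bigr]_{s_0}^{s_1}\le2\pi\sup\mu .\qedhere
\]
\end{proof}

\section{A step function with spiraling gradient lines}\label{s:step}

By \eqref{e:V}, the flow of $V$ moves $(\rho,\theta)$ along the Euclidean gradient lines of $\mu$. We will assemble $\mu$ from two copies of the following function.

\begin{lemma}\label{l:step}
For every $\ep>0$ there is a smooth function $F:\R\times S^1\to[0,2]$ such that:
\begin{itemize}
\item $F=0$ for $\rho\le0$, $F=2$ for $\rho\ge\ep$, and $F_\rho>0$ for $0<\rho<\ep$;
\item every real-valued solution of $d\theta/d\rho=F_\theta/F_\rho$ on a subinterval of $(0,\ep)$ differs by a bounded function from
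\[
\Theta(\rho)=\frac1{\ep-\rho}-\frac1\rho .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Note that $0<1/\Theta'<\ep^2$ on $(0,\ep)$. For $0<\rho<\ep$ put
\[
F=1+\tanh G,\qquad
G(\rho,\theta)=\Theta(\rho)+\sin\bigl(\theta-\Theta(\rho)\bigr)+\int_0^\rho\frac{dr}{\Theta'(r)} .
\]
Then
\[
G_\rho=\Theta'\cdot\bigl(1-\cos(\theta-\Theta)\bigr)+\frac1{\Theta'}>0,
\qquad G_\theta=\cos(\theta-\Theta).
\]
Thus $F_\rho>0$, and $F_\theta/F_\rho=G_\theta/G_\rho$ equals $\Theta'$ wherever $\theta-\Theta\in2\pi\Z$. So the functions $\Theta+2\pi k$, $k\in\Z$, solve the differential equation. By uniqueness, any other solution stays between two consecutive ones.

It remains to see that $F$ extends smoothly by the constants $0$ and $2$. Let $\delta=\min(\rho,\ep-\rho)$. Since $G-\Theta$ is bounded, $G$ tends to $-\infty$ as $\rho\to0$ and to $+\infty$ as $\rho\to\ep$, with $|G|\ge1/\delta-C$ for a constant $C$. So the extension is continuous. Each partial derivative of $G$ is bounded by a multiple of a power of $1/\delta$, because $\Theta$ and $1/\Theta'$ are rational functions. Each derivative of $\tanh y$ of positive order is $O(e^{-2|y|})$. Hence each partial derivative of $F$ of positive order is $O(\delta^{-m}e^{-2/\delta})$ for some $m$. It therefore tends to zero with $\delta$, uniformly in $\theta$, and the extension is smooth.
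\end{proof}

\begin{remark}
The function in \cite[Theorem 4.1]{siefring} has spiraling gradient lines for every Riemannian metric. Lemma \ref{l:step} concerns only the flat metric, which by \eqref{e:V} is all that Theorem \ref{t:main} requires.
\end{remark}

\section{Planes and cylinders accumulating on tori}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a transverse knot and a neighborhood of it. By (A), a smaller neighborhood is identified with $\{\rho<4\ep\}\subset S^1\times\C^n$ for some $\ep>0$. Take $F$ from Lemma \ref{l:step}, and a smooth nondecreasing function $\beta$ which equals $\rho$ on $[0,\ep]$ and is constant on $[\frac32\ep,\infty)$. Set
\[
\mu(\rho,\theta)=\beta(\rho)+F(\rho-\ep,\theta)+F(\rho-2\ep,\theta).
\]
This function is bounded, positive for $\rho>0$, and equal to $\rho$ for $\rho\le\ep$, so Section \ref{s:rotation} applies. By (B), the form \eqref{e:lambda} and $J_0$ extend from a neighborhood of $K=\{\rho\le3\ep\}$ to data $(\lambda,J)$ on $M$. All our curves will lie in $\R\times K$.

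\smallskip
\emph{The curves.}
Let $(\rho_-,\rho_+)$ be either $(0,2\ep)$ or $(2\ep,3\ep)$. We have $\mu_\rho>0$ on both intervals, and $d\mu=0$ where $\rho\in\{2\ep,3\ep\}$. By \eqref{e:V}, $V$ vanishes where $\rho=\rho_\pm$, and $d\rho(V)>0$ in between. Consider the flow line $c(s)=(\theta(s),z(s))$ through any point with $\rho_-<\rho<\rho_+$. It cannot reach the levels $\rho_\pm$, so it stays in $K$ and exists for all time. Since $d\rho(V)$ has a positive lower bound over each compact subinterval of $(\rho_-,\rho_+)$, the map $s\mapsto\rho(c(s))$ is an increasing diffeomorphism $\R\to(\rho_-,\rho_+)$.

Let $\tl u$ be the corresponding finite-energy cylinder \eqref{e:u}. By \eqref{e:V}, $\dot z$ is a complex multiple of $z$, so $z(s)$ remains in the complex line $L=\C z(0)$. The last component $e^{it}z(s)$ of $\tl u$ is thus a diffeomorphism from $\R\times S^1$ onto $\{z\in L:\rho_-<\rho<\rho_+\}$. In particular $u$ and $\tl u$ are embeddings.

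\smallskip
\emph{Ends at which $\rho\to\rho_*\in\{2\ep,3\ep\}$.}
Every accumulation point of $u$ at such an end lies in the embedded torus
\[
T=S^1\times\{z\in L:\tfrac12|z|^2=\rho_*\}.
\]
On $T$ we have $V=0$, hence $Y=\mu\X$ with $\mu$ a positive constant. So the rotation orbits in $T$ are periodic Reeb orbits. We claim that all of them belong to the limit set.

Lift $\theta(s)$ to $\R$ and regard it as a function of $\rho$. By \eqref{e:V} it solves $d\theta/d\rho=\mu_\theta/\mu_\rho$. Near $\rho_*$, on the side from which $c$ approaches, $\mu$ is a constant plus one translate of $F$, and $\rho_*$ is a pole of the corresponding translate of $\Theta$. Lemma \ref{l:step} shows that $|\theta(s)|\to\infty$ at this end. Given $\theta_*\in S^1$, there is therefore a sequence $s_k$ tending to the end with $\theta(s_k)=\theta_*$ modulo $2\pi$. After passing to a subsequence, $z(s_k)\to z_*$, and the loops $u(s_k,\cdot)$ converge in $C^\infty$ to $t\mapsto(\theta_*,e^{it}z_*)$. This is the rotation orbit in $T$ over $\theta_*$. So the image of the limit set is exactly $T$.

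For $(\rho_-,\rho_+)=(2\ep,3\ep)$ both ends are of this kind. This gives the required cylinders, whose projections fill $\{2\ep<\rho<3\ep\}$.

\smallskip
\emph{The end at which $\rho\to0$.}
Let $(\rho_-,\rho_+)=(0,2\ep)$. For all sufficiently negative $s$, the flow line lies in $\{\rho<\ep\}$, where $\mu=\rho$. There the equations read $\dot z=z$, $\dot\theta=0$ and $\dot a=\frac12|z|^2$. In the coordinate $\zeta=e^{s+it}$ we obtain
\[
\tl u(\zeta)=\bigl(a_0+\tfrac14|\zeta z_0|^2,\ \theta_0,\ \zeta z_0\bigr)\qquad\text{for small }\zeta\ne0,
\]
with constants $a_0$, $\theta_0$ and $z_0\in L\setminus\{0\}$. This formula extends $\tl u$ smoothly over $\zeta=0$. The extension is pseudoholomorphic by continuity and has the same energy. It is an embedding, because its last component is a diffeomorphism from $\C$ onto the disk $\{z\in L:\rho<2\ep\}$. At its only end $\rho\to2\ep$, so the image of its limit set is a torus by the previous step. These are the required planes. Every value of $\theta_0$ occurs, as one sees by starting $c$ in $\{0<\rho<\ep\}$, so their projections fill $\{\rho<2\ep\}$.
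\end{proof}

\begin{thebibliography}{99}

\bibitem{ama}
P.-A. Absil, R. Mahony, and B. Andrews,
\emph{Convergence of the iterates of descent methods for analytic cost functions},
SIAM J. Optim. \textbf{16} (2005), 531--547.

\bibitem{bourgeois}
F. Bourgeois,
\emph{A Morse--Bott approach to contact homology},
Ph.D. thesis, Stanford University, 2002.

\bibitem{cdvk}
R. Chiang, F. Ding, and O. van Koert,
\emph{Non-fillable invariant contact structures on principal circle bundles and left-handed twists},
arXiv:1312.3526.

\bibitem{curry}
H. B. Curry,
\emph{The method of steepest descent for non-linear minimization problems},
Quart. Appl. Math. \textbf{2} (1944), 258--261.

\bibitem{floer}
A. Floer,
\emph{Witten's complex and infinite-dimensional Morse theory},
J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem{geiges}
H. Geiges,
\emph{An introduction to contact topology},
Cambridge University Press, 2008.

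\bibitem{hofer}
H. Hofer,
\emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three},
Invent. Math. \textbf{114} (1993), 515--563.

\bibitem{hwz1}
H. Hofer, K. Wysocki, and E. Zehnder,
\emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 337--379.

\bibitem{hwz4}
H. Hofer, K. Wysocki, and E. Zehnder,
\emph{Properties of pseudoholomorphic curves in symplectisations IV: Asymptotics with degeneracies},
Contact and symplectic geometry, Cambridge University Press, 1996, 78--117.

\bibitem{hz}
H. Hofer and E. Zehnder,
\emph{Symplectic invariants and Hamiltonian dynamics},
Birkh\"auser, 1994.

\bibitem{krt}
J. Kohout, M. Rupflin, and P. M. Topping,
\emph{Uniqueness and nonuniqueness of limits of Teichm\"uller harmonic map flow},
arXiv:1909.06422.

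\bibitem{palis}
J. Palis and W. de Melo,
\emph{Geometric theory of dynamical systems},
Springer, 1982.

\bibitem{siefring}
R. Siefring,
\emph{Finite-energy pseudoholomorphic planes with multiple asymptotic limits},
Math. Ann. \textbf{368} (2017), 367--390. Numbering refers to arXiv:1607.00324.

\bibitem{wendl}
C. Wendl,
\emph{Finite energy foliations on overtwisted contact manifolds},
Geom. Topol. \textbf{12} (2008), 531--616.

\end{thebibliography}

\end{document}
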